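\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,indentfirst}

\newcommand{\rd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\def\bk{{\bf k}}
\def\cX{\mathcal{X}}
\def\cC{\mathcal{C}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\phir{\phi_{\textnormal{real}}}

\begin{document}

\title{Failure of realizability for a class of pair correlations: a disproof of the Torquato--Stillinger conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}The pair correlation of a random sphere packing is nonnegative, and so is its structure factor. Torquato and Stillinger conjectured in 2006 that in high dimensions these two conditions suffice for a pair correlation to come from a packing, and they deduced an exponential improvement of Minkowski's density bound $2^{-d}$. We disprove the conjecture. The method is to bound from below the energy of all packings for a potential with thin wells, and to construct a radial pair correlation that satisfies both conditions and has less energy. In every large dimension we find a counterexample of density $2^{-0.99d}$ among the test functions of Torquato and Stillinger. Moreover, in every dimension $d\ge 2$, any candidate becomes a counterexample after a modification at large distances, with an arbitrarily small change of its density and structure factor.
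\end{abstract}

\section{Introduction}

This paper concerns the pair correlations of sphere packings. A \emph{random packing} is a stationary point process $\cX\subset\RR^d$ whose points are at mutual distance at least 1. If it has $\rho>0$ points per unit volume, then its density is $\phi=\rho|B(0;\frac12)|$, and its \emph{pair correlation} is the measure $g$ given by
\begin{equation}\label{gdef}
\EE\sum_{\bx\ne\by\in\cX}\varphi(\bx,\by-\bx)=\rho^2\int_{\RR^d}\int_{\RR^d}\varphi(\bx,\bz)\rd{g(\bz)}\rd{\bx}
\end{equation}
for Borel $\varphi\ge0$. We identify a function with the measure having that density, and consider candidates $g$ under the assumption
\begin{equation}\begin{split}
\text{{\bf (G0)}: $g$} & \text{ is a nonnegative, locally finite, radial measure, $g=0$ for $|\bx|<1$,}\\
& \text{and $g(\bx)=1+O(|\bx|^{-d-\gamma})$ as $|\bx|\to\infty$, for some $\gamma>0$.}
\end{split}\end{equation}
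The decay requirement is the definition of a disordered packing in \cite{TS06}.

A pair $(\rho,g)$ with $g$ satisfying {\bf (G0)} is called \emph{realizable} if it comes from a random packing. It is called \emph{admissible} if its structure factor is nonnegative:
\begin{equation}
S(\bk):=1+\rho\,\widehat{(g-1)}(\bk)\ge 0,\quad\forall\bk\in\RR^d\,,
\end{equation}
where $\hat\mu(\bk)=\int e^{-i\bk\cdot\bx}\rd{\mu(\bx)}$. Realizable pairs are admissible, because variances are nonnegative. For fixed $g$, both properties persist when $\rho$ is lowered (for realizability, delete points independently at random). We write $\phir(g)$ and $\phi_*(g)$ for the suprema of the densities at which $g$ is realizable and admissible, respectively. The latter is known as the terminal density.

\begin{conjecture}[Torquato--Stillinger \cite{TS06}]\label{conj}
If $d$ is sufficiently large, then every admissible pair is realizable. In particular, $\phir(g)=\phi_*(g)$.
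\end{conjecture}

Torquato and Stillinger applied the conjecture to the functions
\begin{equation}\label{family}
g=\chi_{|\bx|>\sigma}+\frac{Z}{\rho}\,\delta_{(1)},\quad \sigma\ge1\,,
\end{equation}
with parameters depending on $d$. Here $\delta_{(r)}$ is the uniform probability measure on $\partial B(0;r)$, and $Z$ is the mean number of contacts of a sphere. They concluded that there should be packings of density $2^{-(0.7786\ldots+o(1))d}$; see also \cite{SST08}. This would exceed Minkowski's bound $2^{-d}$ by an exponential factor, whereas the constructions in \cite{CJMS23,Kla25} gain polynomial factors. We address the question behind this prediction:
\begin{quote}
In high dimensions, is the sign of $S$ the only obstruction to realizing a pair correlation that satisfies {\bf (G0)}?
\end{quote}
The closest earlier results are the following.
\begin{itemize}
\item \cite{KLS07} proved that bounded $g$ is realizable at sufficiently low density, and \cite{KLS11} characterized realizability by an infinite family of inequalities. Conjecture \ref{conj} asserts that the additional inequalities become redundant for large $d$.
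\item \cite{Yam61} found a further necessary condition, which reflects that the number of points in a set is an integer. One-dimensional lattice examples in which the standard conditions do not suffice are studied in \cite{CKLS06,KLS07}. In \cite{TS06} it is argued that such obstructions are confined to low dimensions.
\item Admissible pairs are dual feasible points for the Cohn--Elkies linear program \cite{CE03}. The dual constructions in \cite{CT22,Li22} and the three-point bounds in \cite{CLS22} show that this program is not sharp in certain small dimensions. These computations treat one dimension at a time.
\end{itemize}
We are not aware of a previous counterexample in arbitrarily large dimensions.

The direct way to refute the conjecture would be to find an admissible pair that is denser than every packing. This requires an upper bound on packings that beats the linear program for large $d$. We avoid this by adapting the method that Shu \cite{Shu24} introduced for the break of radial symmetry of interaction energy minimizers. He takes a potential equal to $-1$ on a thin spherical shell, bounds its energy from below among radial measures, and beats that bound with a point configuration. The gap arises because spherical averages and point configurations respond very differently to a thin shell. We use the same kind of potential, with the two roles exchanged. For a bounded, compactly supported Borel function $W$, the energy per particle is
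\begin{equation}
E_W[\rho,g]=\frac{\rho}{2}\int_{\RR^d}W\rd{g}\,.
\end{equation}

\begin{lemma}\label{lem_strategy}
Let $\cC$ be a class of pairs. If $(\rho_*,g_*)\in\cC$ is admissible and
\begin{equation}
E_W[\rho_*,g_*]<\inf_{(\rho,g)\in\cC,\,\textnormal{realizable}}E_W[\rho,g]\,,
\end{equation}
then admissibility does not imply realizability in dimension $d$.
\end{lemma}
The lemma is immediate, and it leaves two tasks:
\begin{itemize}
\item Use the geometry of three or more points to bound the energy of true packings from below.
\item Use spherical averaging to load the thin wells more heavily, while keeping $S\ge0$.
\end{itemize}

Our main result is that Conjecture \ref{conj} is false. Theorem \ref{thm_proto} gives, for all large $d$, a function of the form \eqref{family} with $\sigma=1$ such that
\begin{equation}
\phir(g)\le 2^{-0.994d},\qquad \phi_*(g)\ge 2^{-0.99d}\,.
\end{equation}
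Thus the conjecture fails by an exponential factor, above Minkowski's density, for a function that equals 1 at all distances beyond contact. Theorem \ref{thm_gen} shows that, for every $d\ge2$, each $g$ can be modified far from the origin so that $\phir$ becomes arbitrarily small, with an arbitrarily small loss in $\phi_*$. Theorem \ref{thm_slow} shows that for large $d$ a smooth, slowly varying factor is already enough to destroy realizability.

These results refute the principle from which the density $2^{-(0.7786\ldots+o(1))d}$ was derived. They do not decide whether packings of that density exist, or whether the particular optimizer of \cite{TS06} is realizable.

Section 2 computes the structure factors that we need. Section 3 treats a single thin well at the contact distance. Section 4 treats an arbitrary $g$, first with many thin wells and then with one thin shell in Fourier space.

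\section{Structure factor for radial measures}

Let $d\ge2$ and $\nu=\frac d2-1$. A finite radial measure can be written as $\mu=\int\delta_{(r)}\rd{\tilde\mu(r)}$, and then
\begin{equation}\label{Lambda}
\hat\mu(\bk)=\int\Lambda_d(r|\bk|)\rd{\tilde\mu(r)},\qquad \Lambda_d(k)=\Gamma(\nu+1)\Big(\frac2k\Big)^{\nu}J_\nu(k)\,.
\end{equation}
The Fourier transform of $\chi_{B(0;1)}$ is $|B(0;1)|\Lambda_{d+2}(|\bk|)$. Since $d\ge2$, the continuous function $\Lambda_d$ tends to 0 at infinity. Consequently
\begin{equation}\label{omega}
\omega(\delta):=\sup_{k\ge0,\,1\le\lambda\le1+\delta}|\Lambda_d(\lambda k)-\Lambda_d(k)|\to0\quad\text{as }\delta\to0\,.
\end{equation}
In other words, moving mass between nearby spheres changes the structure factor by a uniformly small amount.

Next we estimate $\Lambda_d$ for large $d$. We use that $|J_\nu|\le1$, and that $J_\nu$ is positive and increasing on $(0,\nu]$; see \cite{Wat44}. The recurrences $\frac{2(\nu+1)}{k}J_{\nu+1}=J_\nu+J_{\nu+2}$ and $2J_{\nu+1}'=J_\nu-J_{\nu+2}$ give
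\begin{equation}\label{Lsmall}
\Lambda_{d+2}(k)=\Gamma(\nu+1)\Big(\frac2k\Big)^\nu\big(J_\nu(k)+J_{\nu+2}(k)\big),\qquad
0<\Lambda_{d+2}\le2\Lambda_d\ \text{ on }[0,\nu]\,.
\end{equation}
Put $k_0=\nu/(1+\frac1d)$. By Stirling's formula and $\frac12\log_2\frac e2=0.22134\ldots$, for large $d$ we have
\begin{equation}\label{Llarge}
|\Lambda_d(k)|,\ |\Lambda_{d+2}(k)|\le2\,\Gamma(\nu+1)\Big(\frac{2}{k_0}\Big)^\nu\le2^{-0.2213d},\quad\forall k\ge k_0\,.
\end{equation}

From now on we write $N=\rho|B(0;1)|=2^d\phi$. The following lemma is a variant of the computations in \cite{TS06,SST08}.

\begin{lemma}\label{lem_adm}
Let $d$ be sufficiently large, and let $\mu$ be a radial probability measure on $\{1\le|\bx|\le1+\frac1d\}$. If $4N\le Z\le2^{0.221d}$ and $g=\chi_{|\bx|>1}+\frac Z\rho\mu$, then $(\rho,g)$ is admissible, and in fact $S\ge\frac12$.
\end{lemma}

\begin{proof}
With $k=|\bk|$,
\begin{equation}
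S(\bk)=1+Z\int\Lambda_d(rk)\rd{\tilde\mu(r)}-N\Lambda_{d+2}(k)\,.
\end{equation}
If $k\le k_0$ and $1\le r\le1+\frac1d$, then $rk\le\nu$. By the monotonicity of $J_\nu$ and \eqref{Lsmall},
\begin{equation}
\Lambda_d(rk)\ge r^{-\nu}\Lambda_d(k)\ge e^{-1/2}\Lambda_d(k)\ge\tfrac14\Lambda_{d+2}(k)>0\,,
\end{equation}
so $S(\bk)\ge1$. If $k\ge k_0$, then \eqref{Llarge} gives $S(\bk)\ge1-2\cdot2^{-0.0003d}$.
\end{proof}

These pairs also satisfy Yamada's condition \cite{Yam61}. It requires that the variance of the number of points in a bounded Borel set $D$, computed from $(\rho,g)$, be at least $\theta(1-\theta)$, where $\theta$ is the fractional part of $\rho|D|$. For $\rho|D|<1$ this follows from $g\ge0$. Otherwise $S\ge\frac12$ shows that the variance is at least $\frac12\rho|D|>\frac14$.

\section{A prototype pair correlation}

In this section the potential is the thinnest possible well,
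\begin{equation}
W_0(\bx)=\left\{\begin{array}{rl}-1,& |\bx|=1\\ 0,&\text{otherwise}\end{array}\right.\,.
\end{equation}
Its energy is $-Z/2$, where $Z=\rho\,g(\partial B(0;1))$ is the mean number of contacts. To bound $Z$ we study the neighbors of one sphere as a spherical code, and we first recall the standard tools for this.

Let $w_d$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{(d-3)/2}\rd t$. Its orthonormal (Gegenbauer) polynomials $q_j$, with $q_j(1)>0$, satisfy
\begin{equation}\label{rec}
tq_j=b_jq_{j+1}+b_{j-1}q_{j-1},\qquad b_j=\Big(\frac{(j+1)(j+d-2)}{(2j+d)(2j+d-2)}\Big)^{1/2}\,.
\end{equation}
A polynomial $F$ is called \emph{positive definite} if $F(\by\cdot\bz)$ is a positive semidefinite kernel on $S^{d-1}$. This property is preserved by sums and products. By \cite{Sch42} it holds exactly when $F$ is a nonnegative combination of the $q_j$, and therefore it implies
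\begin{equation}\label{delsarte}
\sum_{\by,\bz\in Y}F(\by\cdot\bz)\ge|Y|^2\int F\rd{w_d}\ge0\quad\text{for every finite }Y\subset S^{d-1}\,.
\end{equation}
For $a>0$ define
\begin{equation}
s(a)=\frac{2\sqrt{a(1+a)}}{1+2a},\qquad H(a)=(1+a)\log_2(1+a)-a\log_2a\,.
\end{equation}
As $d\to\infty$ and $j/d\to a$, both $2b_j$ and the largest zero of $q_j$ tend to $s(a)$. Also $q_j(1)^2$, which is the dimension of the space of spherical harmonics of degree $j$, equals $2^{(H(a)+o(1))d}$. Finally, let $A_d(c)$ be the largest size of a subset of $S^{d-1}$ in which distinct points have inner product at most $c$. The Kabatiansky--Levenshtein bound is
\begin{equation}\label{KL}
A_d(s(a))\le2^{(H(a)+o(1))d}\,.
\end{equation}
See \cite{KL78} for these facts. Since $A_d$ is monotone and $H$ is continuous, \eqref{KL} is uniform for $a$ in compact subsets of $(0,\infty)$.

We need two polynomials. The first one will cancel the pairs of neighbors that touch each other, which have inner product $\frac12$. Using the minimum of a Gegenbauer polynomial to handle a single inner product is an idea from \cite{BNOV09}.

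\begin{lemma}\label{lem_p}
For sufficiently large $d$ there is a positive definite polynomial $p$ such that
\begin{equation}
p(\tfrac12)=-1,\qquad p\ge-1\text{ on }[-1,1],\qquad p\le1\text{ on }[0,\tfrac12],\qquad p(1)\le2^{0.103d}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be the orthonormal polynomial of even degree $\ell=2\lfloor0.04d\rfloor$ for $w_{d+1}$, and let $\tau$ be the largest zero of $q'$. Since $q'$ is an orthogonal polynomial for $w_{d+3}$, we have $\tau\to s(0.08)=0.5067\ldots$. Hence $\frac12<\tau<1$ for large $d$. Also $q(\tau)<0$, and $q$ increases on $[\tau,1]$. The equation $(1-t^2)q''-d\,tq'+\ell(\ell+d-1)q=0$ gives
\begin{equation}
\frac{\mathrm{d}}{\mathrm{d}t}\Big(q^2+\frac{(1-t^2)(q')^2}{\ell(\ell+d-1)}\Big)=\frac{2(d-1)t\,(q')^2}{\ell(\ell+d-1)}\,.
\end{equation}
As $q$ is even, it follows that $|q|\le|q(\tau)|$ on $[-\tau,\tau]$, and that $q\ge q(\tau)$ on $[-1,1]$. Define
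\begin{equation}
p(t)=\frac{q(\lambda t+1-\lambda)}{|q(\tau)|},\qquad\lambda=2(1-\tau)\in(0,1)\,.
\end{equation}
The embedding $\by\mapsto(\sqrt\lambda\,\by,\sqrt{1-\lambda})$ of $S^{d-1}$ into $S^d$ shows that $p$ is positive definite. The map $t\mapsto\lambda t+1-\lambda$ sends $\frac12$ to $\tau$, $[-1,1]$ into itself, and $[0,\frac12]$ into $[0,\tau]$. This proves the first three properties.

By the recurrence \eqref{rec} in dimension $d+1$, for each fixed $n$,
\begin{equation}
\int t^{2n}q^2\rd{w_{d+1}}\to\binom{2n}{n}\Big(\frac{s(0.08)}{2}\Big)^{2n}\,,
\end{equation}
and the odd moments vanish. Thus $q^2w_{d+1}$ converges weakly to the arcsine law on $[-s(0.08),s(0.08)]$. In particular it gives $[\frac12,\tau]$ a mass of at least $c_0$, for an absolute constant $c_0>0$. Therefore
\begin{equation}
c_0\le q(\tau)^2\,w_{d+1}([\tfrac12,1])\le q(\tau)^2\,2^{o(d)}(\tfrac34)^{d/2}\,.
\end{equation}
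Since $H(0.08)<0.4115$ and $\frac12\log_2\frac43>0.2075$, we get $p(1)^2=q(1)^2/q(\tau)^2\le2^{0.204d}$ for large $d$.
\end{proof}

The second polynomial forces a large code to contain many close pairs. It is the usual linear programming polynomial, in the eigenvector form of \cite{BN06}; its use for counting pairs follows \cite{ABL00}.

\begin{lemma}\label{lem_f}
For sufficiently large $d$ there is a positive definite polynomial $f$ such that $f\le0$ on $[-1,0.22]$,
\begin{equation}
\int f\rd{w_d}\ge0.003,\qquad f(1)\le2^{0.101d}\,,
\end{equation}
and $0\le f(t)\le Cd^2(1-t^2)^{-d/2}$ on $[0.22,1)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $n=\lfloor0.013d\rfloor$, and restrict the tridiagonal matrix in \eqref{rec} to the indices $0,\dots,n$. Its largest eigenvalue $t_1$ is the largest zero of $q_{n+1}$, so $t_1\to s(0.013)=0.2236\ldots$. By the Perron--Frobenius theorem there is a corresponding unit eigenvector $(v_j)$ with positive entries. The polynomial $K=\sum_{j=0}^nv_jq_j$ satisfies
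\begin{equation}
(t-0.22)K=(t_1-0.22)K+b_nv_nq_{n+1}\,.
\end{equation}
Hence $f=(t-0.22)K^2$ is a product of two positive definite polynomials. It has the stated signs, and $\int f\rd{w_d}=t_1-0.22\ge0.003$. Moreover $f(1)\le\sum_{j\le n}q_j(1)^2\le2^{0.101d}$, because $H(0.013)<0.1004$.

The nonnegative polynomial $Q=K^2(1-t^2)^{\lfloor d/2\rfloor}$ has degree at most $2d$, and $\int_{-1}^1Q\rd t\le2\int K^2\rd{w_d}=2$. By Markov's inequality $\|Q'\|_\infty\le(2d)^2\|Q\|_\infty$ on $[-1,1]$, it exceeds half of its maximum on an interval of length $1/(8d^2)$. Thus $Q\le Cd^2$, which gives the last bound.
\end{proof}

We can now bound the energy of true packings. The argument is a three-point bound in the spirit of \cite{BV08,CLS22}: a sphere with many neighbors creates many close pairs that do not touch, and each such pair has few common neighbors.

\begin{lemma}\label{lem_lower}
Let $d$ be sufficiently large. Every realizable pair with $g\le1$ on $\{1<|\bx|<2\}$ satisfies
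\begin{equation}\label{lower}
E_{W_0}[\rho,g]\ge-\frac12\max\big\{2^{0.205d},\,2^{0.214d}\sqrt N\big\}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=f\cdot(1+p)$. This polynomial is positive definite, and $\int F\rd{w_d}\ge0.003$ because $fp$ is positive definite. Furthermore $F(\frac12)=0$, $F\le0$ on $[-1,0.22]$, $0\le F\le2f$ on $[0.22,\frac12]$, and $F(1)\le2\cdot2^{0.204d}$.

Let $\cX$ realize the pair. For $\bx\in\cX$ put $Y_\bx=(\cX-\bx)\cap S^{d-1}$. Distinct elements of $Y_\bx$ have inner product at most $\frac12$, so \eqref{delsarte} gives
\begin{equation}\label{local}
0.003|Y_\bx|^2\le F(1)|Y_\bx|+\sum_{\by,\bz\in Y_\bx,\ 0.22<\by\cdot\bz<1/2}F(\by\cdot\bz)\,.
\end{equation}
We sum over the points $\bx$ in a unit cube, take expectations, and divide by $\rho$. Then $|Y_\bx|$ becomes $Z$, and by the Cauchy--Schwarz inequality $|Y_\bx|^2$ becomes at least $Z^2$.

The last term in \eqref{local} is a weighted count of triples $(\bx,\bx+\by,\bx+\bz)$ in $\cX$. By stationarity, its expectation does not change if we require the second point, instead of the first, to lie in the cube. Write $t=\by\cdot\bz$. The second and third points are at distance $r=\sqrt{2-2t}\in(1,\sqrt{1.56})$. Once they are fixed, $\bx$ lies on a sphere of radius $\sqrt{(1+t)/2}$ around their midpoint. Two points of this sphere at distance at least 1 subtend an angle whose cosine is at most
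\begin{equation}
c=\frac{t}{1+t}\in\Big(\frac{11}{61},\frac13\Big)\,.
\end{equation}
So there are at most $A_d(c)$ choices of $\bx$. Using \eqref{gdef}, $g\le1$, and the identity $r^2/(1-t^2)=2-2c$, we obtain
\begin{equation}\label{Zineq}\begin{split}
0.003Z^2\le{} & F(1)Z+dN\int_1^{\sqrt{1.56}}F(t)A_d(c)\,r^{d-1}\rd r\\
\le{} & F(1)Z+Cd^3N\sup_{11/61\le c\le1/3}(2-2c)^{d/2}A_d(c)\,.
\end{split}\end{equation}
By \eqref{KL}, the supremum is at most $2^{(\max\Psi+o(1))d}$, where
\begin{equation}
\Psi(c)=\frac12\log_2(2-2c)+H(a(c)),\qquad a(c)=s^{-1}(c)=\frac12\Big(\frac1{\sqrt{1-c^2}}-1\Big)\,.
\end{equation}

We claim that $\Psi$ decreases on $(0,\frac13]$. Since $\frac{1+a(c)}{a(c)}\le\frac4{c^2}$,
\begin{equation}
\Psi'(c)\ln2\le-\frac1{2(1-c)}+\frac{c\ln(2/c)}{(1-c^2)^{3/2}}\,.
\end{equation}
The right side is negative, because $\ln x\le1+e^{-2}x$ gives
\begin{equation}
2(1-c)\,c\ln\frac2c\le2(1-c)(c+2e^{-2})\le\frac{(1+2e^{-2})^2}{2}<0.81<\Big(\frac89\Big)^{3/2}\,.
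\end{equation}
Therefore
\begin{equation}
\max\Psi=\Psi\Big(\frac{11}{61}\Big)=\frac12\log_2\frac{100}{61}+H\Big(\frac1{120}\Big)<0.3566+0.0697<0.427\,.
\end{equation}
Now \eqref{Zineq} gives $Z^2\le C(2^{0.204d}Z+2^{0.427d}N)$, which implies \eqref{lower} for large $d$.
\end{proof}

\begin{theorem}\label{thm_proto}
For all sufficiently large $d$, the pair correlation
\begin{equation}
g_*=\chi_{|\bx|>1}+2^{0.211d}|B(0;1)|\,\delta_{(1)}
\end{equation}
is admissible at density $2^{-0.99d}$, where it also satisfies Yamada's condition. It is not realizable at any density above $2^{-0.994d}$. In particular, Conjecture \ref{conj} is false.
\end{theorem}

\begin{proof}
For $g_*$ we have $Z=2^{0.211d}N$. At $\phi=2^{-0.99d}$, this gives $N=2^{0.01d}$ and $Z=2^{0.221d}$, so Lemma \ref{lem_adm} and the remark after it apply. If $(\rho,g_*)$ is realizable, then Lemma \ref{lem_lower} gives
\begin{equation}
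2^{0.211d}N\le\max\big\{2^{0.205d},\,2^{0.214d}\sqrt N\big\}\,.
\end{equation}
Hence $N\le2^{0.006d}$, that is, $\phi\le2^{-0.994d}$.
\end{proof}

\section{Failure of realizability for general pair correlations}

By \eqref{omega}, the structure factor is insensitive to the exact radii of thin shells. A packing is sensitive to them, because the distances between many points obey algebraic relations. For a finite set $A\subset(0,\infty)$ and $\eta>0$, define
\begin{equation}
W_{A,\eta}(\bx)=\left\{\begin{array}{rl}-1,&\textnormal{dist}(|\bx|,A)\le\eta\\0,&\text{otherwise}\end{array}\right.\,.
\end{equation}
The next lower bound combines a count of degrees of freedom with the argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}. Below, $C_d$ and $c_d$ are positive constants depending only on $d$.

\begin{lemma}\label{lem_alg}
Let $d\ge2$, $n=2d+1$ and $R\ge1$. Let $A\subset[R,2R]$ be finite and algebraically independent over $\mathbb{Q}$. For all sufficiently small $\eta>0$, depending on $d$, $R$ and $A$, every realizable pair satisfies
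\begin{equation}
\rho\,E_{W_{A,\eta}}[\rho,g]\ge-C_dR^{d-1/n^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
Take any points $\bx_1,\dots,\bx_n,\by_1,\dots,\by_n$ in $\RR^d$. The $n^2$ distances $|\bx_i-\by_j|$ are algebraic over the field generated by the $2nd<n^2$ coordinates. So they cannot be $n^2$ distinct elements of $A$. By compactness, if $\eta<1$ is small enough and the points lie in $\overline{B(0;3R)}$, then these distances cannot even be within $\eta$ of $n^2$ distinct elements of $A$.

Let $X\subset B(0;3R)$ be a nonempty set whose points are at mutual distance at least 1, so that $|X|\le C_dR^d$. Call $\bx,\by\in X$ adjacent if $W_{A,\eta}(\bx-\by)=-1$, and let $P$ be the number of ordered adjacent pairs. Let $T$ be the number of tuples $(\bx_1,\dots,\by_n)\in X^{2n}$ in which every $\bx_i$ is adjacent to every $\by_j$. Two applications of Jensen's inequality give
\begin{equation}\label{Tlow}
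T\ge|X|^n\Big(|X|^{-n}\sum_{\by\in X}\deg(\by)^n\Big)^n\ge|X|^{2n}\Big(\frac{P}{|X|^2}\Big)^{n^2}\,.
\end{equation}
By the choice of $\eta$, each of these tuples has indices $(i,j)\ne(i',j')$ with
\begin{equation}
\big||\bx_i-\by_j|-|\bx_{i'}-\by_{j'}|\big|\le2\eta\,.
\end{equation}
Suppose that $j\ne j'$; the case $i\ne i'$ is symmetric. When the other $2n-1$ points are fixed, $\by_{j'}$ is confined to an annulus of width at most 4 and radius at most $6R$. Such an annulus contains at most $C_dR^{d-1}$ points of $X$. Hence $T\le C_d|X|^{2n-1}R^{d-1}$, and \eqref{Tlow} yields
\begin{equation}
P^{n^2}\le C_d|X|^{2n^2-1}R^{d-1}\le C_dR^{2dn^2-1}\,.
\end{equation}

Apply this to $X=\cX\cap B(0;3R)$, where $\cX$ realizes the pair. We may assume $\eta<\frac12$, so that every point adjacent to a point of $B(0;R/2)$ lies in $B(0;3R)$. Then \eqref{gdef} gives
\begin{equation}
-2\rho\,|B(0;R/2)|\,E_{W_{A,\eta}}[\rho,g]\le\EE P\le C_dR^{2d-1/n^2}\,,
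\end{equation}
which is the claim.
\end{proof}

\begin{theorem}\label{thm_gen}
Let $d\ge2$, let $(\rho,g)$ be any admissible pair, and let $0<\epsilon<\frac12$. For every sufficiently large $R$ there is $g_1$ satisfying {\bf (G0)} such that:
\begin{itemize}
\item $g_1-g$ is a smooth function supported in $\{R<|\bx|<2R\}$, and $g_1-g\ge-\epsilon$;
\item the structure factors of $(\rho,g_1)$ and $(\rho,g)$ differ by at most $\epsilon$ everywhere, and $((1-\epsilon)\rho,g_1)$ is admissible;
\item $\phir(g_1)\le\epsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $R$ so large that $g\ge\frac12$ for $|\bx|\ge R$. Fix a nonzero $\psi_0\in C_c^\infty((1,2))$ with $0\le\psi_0\le1$, and let $\psi(\bx)=\epsilon\psi_0(|\bx|/R)$. Its mass is $c_d\epsilon R^d$.

Divide $[R,2R]$ into $m$ equal intervals $I_1,\dots,I_m$. Choose $a_i$ in the interior of $I_i$ so that $A=\{a_1,\dots,a_m\}$ is algebraically independent; at each step only countably many values are excluded. Take $\eta$ as in Lemma \ref{lem_alg}, and so small that $[a_i-\eta,a_i+\eta]$ lies in the interior of $I_i$ for every $i$. Let $\psi_1\ge0$ be smooth and radial, supported where $W_{A,\eta}=-1$, and with the same mass as $\psi$ on each annulus $\{|\bx|\in I_i\}$. Set
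\begin{equation}
g_1=g-\psi+\psi_1\,.
\end{equation}
Then $g_1$ satisfies {\bf (G0)} and the first property.

By \eqref{Lambda} and \eqref{omega}, $\rho|\hat\psi_1-\hat\psi|\le\rho\,c_d\epsilon R^d\,\omega(1/m)$, whatever $A$ and $\eta$ are. We choose $m$ so that this is at most $\epsilon$. The structure factor of $((1-\epsilon)\rho,g_1)$ is then at least $\epsilon+(1-\epsilon)(S-\epsilon)\ge0$, which proves the second property.

Finally, suppose that $(\rho_1,g_1)$ is realizable. Since $g_1\ge\psi_1$, Lemma \ref{lem_alg} gives
\begin{equation}
-C_dR^{d-1/n^2}\le\rho_1E_{W_{A,\eta}}[\rho_1,g_1]\le-\tfrac12\rho_1^2\,c_d\epsilon R^d\,.
\end{equation}
Thus $\rho_1^2\le C_d\epsilon^{-1}R^{-1/n^2}$, and the third property holds for large $R$.
\end{proof}

In particular, in every dimension $d\ge2$ there are counterexamples at every density below $\sup_g\phi_*(g)$, and the ratio $\phi_*/\phir$ is unbounded.

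The examples so far have sharp peaks, as does \eqref{family}. To obtain examples without them, we move the thin shell to Fourier space. The polynomial $p$ then limits how much variance a nonnegative field can carry on one sphere of frequencies.

\begin{lemma}\label{lem_wave}
Let $d$ be sufficiently large. Let $u$ be a uniformly bounded, real, stationary random field on $\RR^d$ with $\Delta u=-u$ and $u\ge-1$. Then $\EE[u^2]\le1+2^{0.103d}$.
\end{lemma}

\begin{proof}
All derivatives of $u$ are uniformly bounded, by elliptic regularity. By stationarity we may integrate by parts under the expectation. In particular $\EE u=0$. Write $V=\EE[u^2]$ and $T=\EE[u^3]$, and define
\begin{equation}
Q_j=\sum_{i_1,\dots,i_j}(\partial_{i_1}\cdots\partial_{i_j}u)^2\,,
\end{equation}
so that $Q_0=u^2$ and $\Delta Q_j=2Q_{j+1}-2Q_j$. From $\EE[\Delta Q_j]=0$ and $\EE[u\Delta Q_j]=-\EE[uQ_j]$ we get
\begin{equation}\label{moments}
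\EE[Q_j]=V,\qquad\EE[uQ_j]=2^{-j}T\,.
\end{equation}

Let $p(t)=\sum_jp_jt^j$ be as in Lemma \ref{lem_p}. By the addition formula for spherical harmonics, there are finitely many real polynomials $Y_\alpha$ with $p(\by\cdot\bz)=\sum_\alpha Y_\alpha(\by)Y_\alpha(\bz)$ on $S^{d-1}\times S^{d-1}$. The linear functional $\mathcal{L}(Y)=(Y(-i\nabla)u)(0)$ vanishes on multiples of $|\by|^2-1$, so it depends only on the restriction of the polynomial $Y$ to $S^{d-1}$. Applying $\mathcal{L}$ in $\by$ and its complex conjugate in $\bz$, we find that at the origin
\begin{equation}
\sum_jp_jQ_j=\sum_\alpha|\mathcal{L}(Y_\alpha)|^2\ge0\,.
\end{equation}
Multiply by $1+u\ge0$ and use \eqref{moments}. This gives $Vp(1)+Tp(\frac12)\ge0$, that is, $T\le Vp(1)$. On the other hand,
\begin{equation}
0\le\EE[(1+u)(u-V)^2]=T+V-V^2\,.
\end{equation}
Hence $V\le1+p(1)$.
\end{proof}

\begin{theorem}\label{thm_slow}
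Let $d$ be sufficiently large, $M=2^{0.11d}$, and let $(\rho,g)$ be any admissible pair. For $L\ge1$ define
\begin{equation}
g_L=m_L\,g,\qquad m_L(\bx)=1+M\Lambda_d(|\bx|/L)\,e^{-|\bx|^2/L^4}\,.
\end{equation}
Then $m_L\ge\frac12$, the pair $(\frac{\rho}{1+M},g_L)$ is admissible, and $\phir(g_L)\to0$ as $L\to\infty$.
\end{theorem}

For example, apply Lemma \ref{lem_adm} with $\mu$ uniform on the annulus and $Z=4N=2^{0.221d}$. The resulting $g$ is a step function bounded by 5. Then $\phi_*(g_L)\ge2^{-0.89d}$ for all $L$, while $\phir(g_L)\to0$.

\begin{proof}
By \eqref{Lsmall} and \eqref{Llarge} we have $\Lambda_d\ge-2^{-0.2213d}$. So $m_L\ge\frac12$, and $g_L$ satisfies {\bf (G0)}. Let $\rho'=\rho/(1+M)$. Since $m_L(0)=1+M$,
\begin{equation}
\delta_0+\rho'(g_L-1)=\frac{m_L}{1+M}\big(\delta_0+\rho(g-1)\big)+\rho'(m_L-1)\,.
\end{equation}
The Schwartz function $m_L-1$ has a nonnegative Fourier transform. Hence both terms on the right have nonnegative Fourier transforms, and $(\rho',g_L)$ is admissible.

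Suppose that $\phir(g_L)$ does not tend to 0. Then there is $\rho_0>0$ such that $(\rho_0,g_L)$ is realized by a random packing $\cX_L$, along a sequence $L\to\infty$. The stationary random measures
\begin{equation}
v_L=\frac1{\rho_0L^d}\sum_{\bx\in\cX_L}\delta_{\bx/L}
\end{equation}
have mean density 1, and give mass at most $C_d\rho_0^{-1}(r+1/L)^d$ to every ball of radius $r$. Along a subsequence they therefore converge in law, with all their moments, to a stationary random measure with a uniformly bounded density $v\ge0$ and $\EE v=1$.

Since $g-1$ is a finite measure, its rescaling $(g-1)(L\,\cdot)$ tends to 0 in total variation. Also $m_L(L\bx)\to1+M\Lambda_d(|\bx|)$ locally uniformly, and the diagonal terms contribute $O(L^{-d})$ to the second moments of $v_L$. Thus \eqref{gdef} shows that $u=v-1$ satisfies
\begin{equation}
\EE\Big(\int\varphi u\rd\bx\Big)^2=M\int_{\RR^d}\int_{\RR^d}\varphi(\bx)\varphi(\by)\Lambda_d(|\bx-\by|)\rd\bx\rd\by,\quad\forall\varphi\in C_c^\infty(\RR^d)\,.
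\end{equation}
The right side vanishes when $\varphi$ is replaced by $\Delta\varphi+\varphi$. So $\Delta u=-u$ almost surely, $u$ is smooth, and $\EE[u^2]=M$. Since $u\ge-1$ and $M>1+2^{0.103d}$, this contradicts Lemma \ref{lem_wave}.
\end{proof}

\end{document}
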